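# Approach to the clean limit of Wigner crystallization in two dimensions at B=0

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the critical $r_s$ for Wigner crystallization approaches its clean value $r_0$ as a Gaussian random potential of amplitude $\varepsilon$ is turned off. For the full quantum Coulomb Hamiltonian, we prove that any triangular crystal lowers its energy by at least $A_\infty\varepsilon^2\ln(1/\varepsilon)$ to leading order, where $A_\infty$ is fixed by its Bragg amplitude and its kinetic and potential energies. It therefore displaces any liquid with a finite response. In a Landau theory that admits dislocations and liquid-solid mixtures, we prove that the shift has exactly this form and find its coefficient. In terms of the scattering rate, $r_0-r_s^c\propto\tau^{-1}\ln\tau$, which is parametrically larger than the linear shift proposed previously.

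---

A clean two-dimensional (2D) system of electrons or holes is expected to freeze into a Wigner crystal (WC) when $r_s$, the ratio of Coulomb to Fermi energy, exceeds a value $r_0$. Monte Carlo calculations, beginning with those of Tanatar and Ceperley [1], place $r_0$ between 31 and 37 [2,3]. In the classical limit, a computer-assisted proof of triangular order has now been reported [4]. Every real sample is disordered, however, and a measured critical value $r_s^c$ can be compared with $r_0$ only if one knows how the one tends to the other. Disorder destroys long-range order beyond the Larkin length [5], but it also lowers the energy of the solid. Chui and Tanatar [6] found numerically that it can stabilize the solid well below $r_0$.

On the experimental side, Yoon et al. [7] located a metal-insulator transition (MIT) of GaAs holes at $r_s^c=35.1\pm0.9$. They argued that this is the clean WC transition by plotting $r_s^c$ for many samples against the scattering rate $1/\tau$. The plot rises steeply at small $1/\tau$, and was extrapolated without a theoretical form. Imaging experiments have since found solids at much smaller $r_s$ [8], although whether disorder favors crystalline order remains disputed [9]. The closest theory is that of Joy and Skinner [10], whose scaling estimates give a shift linear in the disorder variance. They evaluate the gain from collective shear at the Larkin length alone, and find it no larger than the gain from displacing single carriers.

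In this letter, we show that collective shear dominates at weak disorder and makes $r_s^c$ approach $r_0$ with infinite slope. The reason is that each octave of wavelength below the Larkin length contributes the same energy. Such a logarithm is implicit in linearized elastic models of pinning [5,11]. What is new here is a nonperturbative bound for the quantum many-body problem, the resulting law for the phase boundary, and a proof within Landau theory that dislocations and coexistence do not change its coefficient. Our results concern ground-state energies. We report no measurement and do not calculate the conductivity.

We use effective atomic units and place $N$ carriers of density $n$, with a neutralizing background, on a hexagonal torus $T$. Spatial averages are written $\langle\cdot\rangle$, disorder averages $\mathbb E$, and Fourier coefficients $f_k=\langle fe^{-ik\cdot x}\rangle$. The random potential $U$ is Gaussian with zero mean and

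$$\mathbb E|U_q|^2=\varepsilon^2W(q)/|T|, \tag{1}$$

where $W$ is smooth, isotropic and rapidly decreasing. We write $\lambda=\ln(1/\varepsilon)$. The limit $N\to\infty$ is taken first, and constants $C,c$ are independent of $N$ and of small $\varepsilon$.

By a crystal we mean any sequence of many-body states, pure or mixed and with any spin structure, having three properties.

1. The state has threefold rotational symmetry, and its density is periodic on a triangular lattice. The amplitudes $\rho_G$ of $n(x)/n$ at the six shortest reciprocal vectors $G$ have limiting modulus $\rho>0$.
2. The kinetic and Coulomb energies per carrier converge to $t$ and $v<0$.
3. The structure factor $S(k)$ is bounded, uniformly in $N$, in some range $0<|k|<k_0$.

No harmonic approximation is made, and $r_s$ need not be large. We assume $W(G)>0$.

Our first result is that the exact mean ground-state energy per carrier satisfies

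$$e\le t+v-A_\infty\varepsilon^2\lambda+C\varepsilon^2\ln\lambda,\qquad A_\infty=\frac{3G^2\rho^2W(G)}{4\pi\mu_\infty},\qquad \mu_\infty=t-\frac v8 . \tag{2}$$

Here $\mu_\infty$ is the high-frequency shear modulus per carrier, familiar from sum rules for the liquid [12]. As $r_s\to\infty$ it becomes $0.138/r_s$, the static modulus of the classical lattice [13].

To see what Eq. (2) implies, let the clean crystal and liquid energies be smooth branches that cross at $r_0$, as in Refs. [1,2]. Write their difference as $\Delta=e_C-e_L\simeq\gamma(r_0-r_s)$, with $\gamma>0$. Suppose that disorder lowers the energy of the liquid by $O(\varepsilon^2)$, as it does for a finite static density response. Dilating the crystal at $r_0$ gives states at nearby $r_s$ for which Eq. (2) holds uniformly. By the virial theorem, their clean energy is tangent to $e_C$. The liquid must therefore give way at an $r_s^c$ obeying

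$$r_0-r_s^c\ \ge\ \frac{A_\infty}{\gamma}\,\varepsilon^2\lambda-C\varepsilon^2\ln\lambda . \tag{3}$$

This excludes the liquid whether or not other phases, such as microemulsions [14], lie still lower in energy.

The proof of Eq. (2) begins with a bound on Coulomb sums. Let $\mathcal P(dh)$ be the mean number of other carriers, including periodic images, at displacement $h$ from a given one. Put $\mathcal C=\mathcal P-n\,dh$. Then $v=\frac12\int|h|^{-1}d\mathcal C$, with a smooth radial cutoff removed at the end. We claim that for any kernel $R$,

$$|\nabla^jR(h)|\le B\,\frac{(1+|h|)^{1/2}}{|h|^{1+j}}\quad(j=0,1,2)\quad\Longrightarrow\quad\Big|\int R\,d\mathcal C\Big|\le CB . \tag{4}$$

Ewald's formula writes $v$ as a positive short-range sum plus a positive reciprocal sum minus a constant. Hence $\int_{|h|<2}|h|^{-1}d\mathcal P\le C$. This bounds the mean square occupation of a unit square, and so, by the Schwarz inequality, the $\mathcal P$-measure of every unit square.

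Now divide $R$ smoothly into a piece supported in $|h|<2$, which contributes at most $CB$, and pieces $R_\ell$ supported in $\ell<|h|<4\ell$, with $\ell=1,2,4,\dots$. Let $\omega$ be an even Schwartz function whose transform $\hat\omega$ equals 1 near zero and vanishes for $|k|\ge k_0$. Since $R_\ell(0)=0$, we may integrate against $\mathcal C+\delta_0$, whose Fourier transform is $S$.

By Taylor's formula, $R_\ell-\omega*R_\ell$ contributes at most $C\ell^2\sup|\nabla^2R_\ell|\le CB\ell^{-1/2}$. The remaining part is $|T|^{-1}\sum_{k\ne0}S\hat\omega\hat R_\ell$. Because $|\hat R_\ell|\le CB\ell^{3/2}\min[1,(k\ell)^{-2}]$, property 3 bounds it by $CB\ell^{-1/2}\ln2\ell$. Summing over $\ell$ proves Eq. (4), which is an elementary relative of the commutator estimates for Coulomb gases [15].

We next find the cost of shearing the many-body state. Let $b$ be a smooth periodic field with $\nabla\cdot b=0$ and $|\nabla b|\le\kappa\le1/4$. Let $\Phi_s$ be its flow, and put $\Phi=\Phi_1=\mathrm{id}+u$. The flow preserves area, so $\Psi(\Phi^{-1}r_1,\dots,\Phi^{-1}r_N)$ has the same norm and statistics as $\Psi$. We show that the increase in the clean energy per carrier, averaged over all translates of $b$, obeys

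$$\delta e\le\frac{\mu_\infty}{2}(1+C\kappa)\langle|\nabla b|^2\rangle+C[\nabla b]^2,\qquad [f]^2\equiv\sum_k|k|^{1/2}|f_k|^2 . \tag{5}$$

Put $D=\nabla u$, so that $|D|\le e^\kappa-1<1/3$. Threefold symmetry makes the averaged kinetic tensor isotropic. A $2\times2$ matrix of unit determinant has the same Frobenius norm as its inverse. The kinetic energy therefore becomes exactly $t(1+\frac12\langle|D|^2\rangle)$.

Since $\Phi$ leaves the background uniform, the Coulomb energy becomes $\frac12\int w\,d\mathcal C$, where

$$w(h)=\big\langle|h+\delta_hu|^{-1}\big\rangle,\qquad\delta_hu(x)=u(x+h)-u(x).$$

On a fixed torus $u$ is bounded and $\langle\delta_hu\rangle=0$, so it is immaterial whether the radial cutoff is imposed before or after the deformation. Expansion in $\delta_hu$ gives

$$w=|h|^{-1}+\tfrac12\big(\partial_i\partial_j|h|^{-1}\big)\langle\delta_hu_i\,\delta_hu_j\rangle+R .$$

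The remainder has the form $R(h)=\langle K(x+h,x)\rangle$, where $K(x,y)$ is of third order in $u(x)-u(y)$. Translation invariance of the average gives $\nabla^2R=-\langle\nabla_x\nabla_yK\rangle$, so only first derivatives of $u$ occur. Using $\langle|\delta_hu|^2\rangle\le h^2\langle|D|^2\rangle$, we see that Eq. (4) applies to $R$ with $B=C\kappa\langle|D|^2\rangle$.

In the quadratic term, $\langle\delta_hu_i\,\delta_hu_j\rangle=\sum_ku_{k,i}u^*_{k,j}(2-2\cos k\cdot h)$. We replace the last factor by $(k\cdot h)^2$. The $j$th derivative of the difference is at most $C|k|^{5/2}|h|^{5/2-j}$, so Eq. (4) bounds the error by $C[D]^2$. What is left is

$$\frac1{2|h|}\big\langle3(\hat h\cdot D\hat h)^2-|D\hat h|^2\big\rangle .$$

Its angular harmonics of order 2 and 4 drop out by the symmetry of $\mathcal C$. Periodicity gives $\langle\mathrm{tr}D^2\rangle=\langle(\mathrm{tr}D)^2\rangle$, so the angular mean is $|h|^{-1}\langle\frac38(\mathrm{tr}D)^2-\frac1{16}|D|^2\rangle$. Area preservation means $\mathrm{tr}D=-\det D$, so the first term is $O(\kappa^2|D|^2)$. The second adds $-v\langle|D|^2\rangle/16$ to the energy. This establishes Eq. (5) with $D$ in place of $\nabla b$.

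To return to $b$, note that along the flow $\partial_sD=(\nabla b\circ\Phi_s)(1+D)$. Area preservation then gives $\langle|D|^2\rangle\le e^{2\kappa}\langle|\nabla b|^2\rangle$. Also, $[f]^2$ is proportional to $\int|h|^{-5/2}\langle|\delta_hf|^2\rangle\,d^2h$. It therefore obeys a product rule, and changes by a bounded factor under composition with $\Phi_s$. Gronwall's inequality gives $[D]\le C[\nabla b]$, which completes the proof of Eq. (5).

We now let $b$ be the linear response to the pinning force. A similar use of a linearized field and its flow is made in random matching problems [16]. With $P_k$ the projector transverse to $k$, set

$$b_k=\frac{i}{\mu_\infty k^2}\sum_G\rho_G\,(P_kG)\,U_{k-G}\qquad\text{for }\ \varepsilon\lambda^3<|k|<G/4, \tag{6}$$

and $b_k=0$ otherwise. The coefficients $U_{k-G}$ that appear are independent, apart from the reality condition. Thus $b$ is a real, divergence-free Gaussian field whose law is invariant under all translations. Using $\sum_G|P_kG|^2=3G^2$, we obtain

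$$\frac{\mu_\infty}2\,\mathbb E\langle|\nabla b|^2\rangle=A_\infty\varepsilon^2[\lambda+O(\ln\lambda)],\qquad\mathbb E[\nabla b]^2=O(\varepsilon^2),\qquad\mathbb E|b|^2=O(\lambda^{-6}). \tag{7}$$

Gaussian integration by parts gives, exactly,

$$\mathbb E\,U(x+b(x))=\sum_qe^{iq\cdot x}\,iq\cdot\mathbb E[U_q\,b(x)]\;e^{-\mathbb E(q\cdot b)^2/2}.$$

Only $q=k-G$, with $k$ in the annulus of Eq. (6), contributes. After averaging with the weight $n(x)/n$, each such term equals $-\rho^2|P_kG|^2\,\mathbb E|U_q|^2/(\mu_\infty k^2)$, multiplied by $1+O(\lambda^{-6})$. Therefore

$$\mathbb E\Big\langle\frac{n(x)}n\,U(x+b(x))\Big\rangle=-2A_\infty\varepsilon^2[\lambda+O(\ln\lambda)]. \tag{8}$$

A Gaussian field is unbounded, so it must be truncated before Eq. (5) is used. Let $\zeta$ be the stream function of $b$, with zero mean. Call a point bad if

$$|\zeta|>\varepsilon^{-1}\lambda^{-2},\qquad|\nabla\zeta|>\lambda^{-2},\qquad\text{or}\qquad|\nabla^2\zeta|>\varepsilon\lambda^2 .$$

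Each threshold exceeds the corresponding standard deviation by a factor of at least $c\lambda$. The fields are band limited, so the Gaussian tail bound for suprema shows that a unit disk contains a bad point with probability at most $e^{-c\lambda^2}$.

Take the indicator of the points farther than $2/\varepsilon$ from the bad set, and smooth it with a fixed bump of radius $1/\varepsilon$. Multiply $\zeta$ by the result. The new velocity field $\tilde b$ is divergence free and has a translation-invariant law. Everywhere it obeys $|\tilde b|\le C\lambda^{-2}$ and $|\nabla\tilde b|\le C\varepsilon\lambda^2$. It differs from $b$ near a given point with probability smaller than any power of $\varepsilon$. By Hölder's inequality, Eqs. (7) and (8) hold for $\tilde b$ as well.

The displacement generated by $\tilde b$ satisfies $|u-\tilde b|\le\sup|\tilde b|\,\sup|\nabla\tilde b|\le C\varepsilon$. Using $u$ in Eq. (8) thus changes it by only $O(\varepsilon^2)$. Since the law of $\tilde b$ is translation invariant, the disorder average includes the average over translates required in Eq. (5). Adding Eqs. (5) and (8) proves Eq. (2).

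A variational bound leaves open whether dislocations, or a mixture of liquid and solid, could gain more. We settle this within a Landau theory for the slowly varying Bragg amplitudes [17]. These are fields $\psi_G(x)=\psi_{-G}^*(x)$ with $|\psi_G|\le1$. The liquid is $\psi=0$, and the crystal is the manifold $\mathcal M$ of points $\psi_G=\rho_Ge^{-iG\cdot u}$. The energy per carrier is

$$F=\Big\langle\frac J2\sum_G|\nabla\psi_G|^2+Y(\psi)+\Delta\,M(\psi)+U\Big(d+\sum_G\psi_Ge^{iG\cdot x}\Big)\Big\rangle+\sum_{k\ne0}\frac{\pi n}{|k|}|d_k|^2 . \tag{9}$$

Here $Y$ is any continuous function that vanishes on $\{0\}\cup\mathcal M$ and is at least $c$ times the squared distance to that set. The smooth function $0\le M\le1$ equals 0 near the liquid and 1 near $\mathcal M$, so $\langle M\rangle$ is the solid fraction. The relative density change is

$$d=(3G^2\rho^2)^{-1}\sum_GG\cdot\mathrm{Im}(\psi_G^*\nabla\psi_G),$$

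which reduces to $-\nabla\cdot u$ in the crystal. The static shear modulus is $\mu=3JG^2\rho^2$. Dislocations and liquid pockets of any shape are allowed. The model omits large-angle grain boundaries, and the difference in chemical potential responsible for the narrow microemulsion window of the clean system [14].

Let $A$ be $A_\infty$ with $\mu$ in place of $\mu_\infty$. Put $\Gamma=A\varepsilon^2\lambda$ and $\eta=\varepsilon^2(\lambda\ln\lambda)^{1/2}$. Our second result is that, for $|\Delta|\le2\Gamma$, the ground states of Eq. (9) satisfy

$$(\Delta-\Gamma)\,\mathbb E\langle M\rangle-C\eta\ \le\ \mathbb EF\ \le\ \min(0,\Delta-\Gamma)+C\eta . \tag{10}$$

It follows that the solid fraction is at most $C\eta/(\Delta-\Gamma)$ when $\Delta>\Gamma$, and the liquid fraction is at most $C\eta/(\Gamma-\Delta)$ when $\Delta<\Gamma$. Since $\eta/\Gamma\to0$, the crossover is narrow compared with its displacement. It occurs at

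$$r_s^c=r_0-\frac A\gamma\,\varepsilon^2\ln\frac1\varepsilon+O(\eta). \tag{11}$$

For the upper bound in Eq. (10) we use two trial states. One is $\psi=0$. The other is $\psi_G=\rho_Ge^{-iG\cdot b}$, with $b$ given by Eq. (6) and $\mu$ in place of $\mu_\infty$. For the second state $Y=d=0$, and the calculation leading to Eqs. (7) and (8) gives $\mathbb EF=\Delta-\Gamma+O(\varepsilon^2\ln\lambda)$.

For the lower bound, write $\|f\|_p=(\mathbb E\langle|f|^p\rangle)^{1/p}$, and let $\mathcal K$ be the mean of the gradient, $Y$ and Coulomb terms in a ground state. Put $\xi_G=Ue^{iG\cdot x}$. Its components with $|k|<\varepsilon$ have norm $O(\varepsilon^2)$, and so contribute $O(\varepsilon^2)$ to $F$. The rest equals $-\nabla\cdot a_G$, where $a_{G,k}=ik\,U_{k-G}/k^2$ and $\|a_G\|_2^2\le C\varepsilon^2\lambda$. Integrating by parts, and using $|d|\le C|\nabla\psi|$, we find

$$0\ge\mathbb EF\ge\mathcal K-C\varepsilon(\lambda\mathcal K)^{1/2}-C\varepsilon^2\lambda .$$

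Hence $\mathcal K\le C\varepsilon^2\lambda$. In particular, the term $Ud$ contributes $O(\varepsilon^2\lambda^{1/2})$ and may be dropped.

Let $\theta$ be a smooth function of $\psi$ that equals the nearest point of $\mathcal M$ when $\psi$ is near $\mathcal M$, and vanishes near $\psi=0$. Then $|\psi-\theta|\le CY^{1/2}$, so replacing $\psi$ by $\theta$ in the pinning term costs $O(\varepsilon^2\lambda^{1/2})$. That term is now $\sum_G\langle a_G\cdot\nabla\theta_G\rangle+O(\varepsilon^2)$. The part of $a_G$ outside the annulus of Eq. (6) has norm $O(\varepsilon\sqrt{\ln\lambda})$ and contributes $O(\eta)$. From here on we keep only the annulus.

Divide the torus into a solid region, where $\psi$ is within $\sqrt\varepsilon$ of $\mathcal M$, a liquid region, where $|\psi|<\sqrt\varepsilon$, and a remainder. The remainder contains the dislocation cores and interfaces. Its mean area fraction is at most $C\mathcal K/\varepsilon\le C\varepsilon\lambda$. All the Gaussian fields used below have $\|\cdot\|_4\le C\varepsilon\lambda^{1/2}$. By Hölder's inequality, the product of any of them with $\nabla\psi$ over the remainder is $O(\varepsilon^2\lambda(\varepsilon\lambda)^{1/4})$, which is negligible.

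In the solid region, define the distortion $\beta$ by $\partial_i\theta_G=-i\theta_G\beta_{ij}G_j$. Set $\beta=0$ elsewhere. The derivative of the nearest-point map differs from the tangent projector by $O(\sqrt\varepsilon)$. Therefore

$$\frac J2\sum_G|\nabla\psi_G|^2\ge(1-C\sqrt\varepsilon)\,\frac\mu2|\beta|^2,\qquad|d+\mathrm{tr}\beta|\le C\sqrt\varepsilon\,|\nabla\psi|, \tag{12}$$

the second inequality holding outside the remainder. The identity $k\otimes G=k\otimes P_kG+(k\cdot G)(1-P_k)$ splits the pinning term into shear, pressure and solenoidal parts:

$$\sum_G\big\langle\theta_G\,(\sigma_G+p_G\mathbb 1-z_G):\beta\big\rangle,\qquad(\sigma_G,\,p_G,\,z_G)_k=\frac{U_{k-G}}{k^2}\,\big(k\otimes P_kG,\ \ k\cdot G,\ \ (k\cdot G)P_k\big). \tag{13}$$

To estimate these parts, let $m$ stand for $\theta_G$ or $\theta_G\theta_{G'}^*$. Let $\bar m$ be $m$ smoothly filtered to wave numbers below $k_1=\varepsilon\lambda^2$. Then $|\bar m|\le C$ and $|\nabla\bar m|\le Ck_1$. The bound on $\mathcal K$ gives $\|m-\bar m\|_2\le C\lambda^{-3/2}$, and hence $\|m-\bar m\|_4\le C\lambda^{-3/4}$. Replacing $m$ by $\bar m$ in any of the three estimates below therefore costs at most $C\varepsilon^2\lambda^{1/4}$.

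By Eq. (12), the pressure part reduces to $-\sum_G\langle\bar\theta_Gp_Gd\rangle$. The octave of $p_G$ around wave number $k$ has norm $O(\varepsilon)$. After multiplication by $\bar\theta_G$ it still has wave numbers comparable to $k$, because $k_1\ll\varepsilon\lambda^3$. The Coulomb energy bounds the norm of $d$ in that range by $C(k\mathcal K)^{1/2}$. The sum over octaves converges geometrically, and the pressure part is $O(\varepsilon^2\lambda^{1/2})$.

For the solenoidal part we use $\beta_{ij}=(3G^2\rho^2)^{-1}\sum_{G'}iG'_j\,\theta_{G'}^*\partial_i\theta_{G'}$, which holds outside the remainder. It gives terms of the form $\langle\bar m\,z\cdot\nabla\theta_{G'}\rangle$ with $\nabla\cdot z=0$. The field $\theta$ is single valued even around a dislocation, so each term equals $-\langle(z\cdot\nabla\bar m)\,\theta_{G'}\rangle$. The factor $z\cdot\nabla\bar m$ contains only wave numbers above $\varepsilon\lambda^3/2$. Each term is therefore at most $C\|z\|_2\,k_1\|\nabla\theta\|_2/(\varepsilon\lambda^3)=O(\varepsilon^2)$.

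Only the shear stress $\sigma=\sum_G\theta_G\sigma_G$, which is real, remains. Completing the square with Eq. (12), we find that it lowers the energy by at most $(1+C\sqrt\varepsilon)\langle|\sigma|^2\rangle/2\mu$. Here

$$|\sigma|^2=\sum_{G,G'}\theta_G\theta_{G'}^*\,\Omega_{GG'},\qquad\Omega_{GG'}=\sigma_G:\sigma_{G'}^*,\qquad\mathbb E\,\Omega_{GG'}=\delta_{GG'}\frac{\varepsilon^2G^2W(G)}{4\pi}[\lambda+O(\ln\lambda)].$$

Once $\theta_G\theta_{G'}^*$ has been filtered, only the fluctuations of $\Omega$ with wave number below $k_1$ matter. By Wick's theorem their variance is at most

$$Ck_1^2\,\varepsilon^4\int_{|k|>\varepsilon\lambda^3}\frac{d^2k}{k^4}=O(\varepsilon^4\lambda^{-2}).$$

We may thus replace $\Omega$ by its mean. Outside the remainder $|\theta_G|^2=\rho^2M$, so the gain is at most $\Gamma\,\mathbb E\langle M\rangle+O(\eta)$. Adding the term $\Delta M$ proves Eq. (10).

For disorder of a fixed shape, $1/\tau$ is proportional to $\varepsilon^2$ to leading order. Equation (11) then reads $r_0-r_s^c\propto\tau^{-1}\ln\tau$, and Eq. (3) says that the microscopic shift is at least of this order. The curve of $r_s^c$ against $1/\tau$ meets the axis vertically, in qualitative accord with the steep rise noted in Ref. [7]. A linear extrapolation underestimates $r_0$. There is no conflict with the loss of long-range order [9], since the energy is gained on scales below the Larkin length.

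The size of the effect can be gauged from published data for the clean system. The fit of Ref. [2] for the antiferromagnetic crystal at $r_s=31$, with $t=-d(r_se_C)/dr_s$, gives $t=2.3\times10^{-3}$, $v=-3.33\times10^{-2}$ and $\mu_\infty=6.5\times10^{-3}$. The energies tabulated there at $r_s=30$ and 35 give $\gamma\approx2.2\times10^{-6}$. For a short-range potential the unscreened Born rate is $1/\tau_0=\varepsilon^2W$. With $G^2=8\pi/(\sqrt3r_s^2)$ and $E_F=1/r_s^2$, the leading term of Eq. (3) is about

$$260\,\rho^2\lambda/(E_F\tau_0).$$

The peak mobility and Fermi energy quoted in Ref. [7] correspond to $1/(E_F\tau)\approx0.09$, which would make the shift roughly $20\rho^2\lambda$. This is only an indication. The measured $\tau$ need not equal $\tau_0$, the subleading terms are not small, and the long-range potential of remote dopants is not described by a bounded $W$. It does show that the shift cannot be presumed smaller than the quoted uncertainty of 0.9. If the MIT marks crystallization and the shift has the sign found here, 35.1 is a lower bound on $r_0$.

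Finally, we consider samples that are made cleaner by removing impurities of a fixed strength. Let $U=\sum_j\phi(x-y_j)$, where $\phi$ is bounded and of finite range, and the $y_j$ are Poisson points of density $\nu\to0$. We subtract the mean of $U$, which is common to all states. The energy of one impurity in the undeformed crystal is $V(y)=\int\phi(x-y)[n(x)-n]\,d^2x$, a periodic function with zero mean. Put $V_0=-\min V$. Then, for the full Hamiltonian,

$$e\le t+v-\frac\nu n\Big[V_0-\frac C{\ln(1/\nu)}\Big]. \tag{14}$$

The proof uses the fact, familiar in pinning theory [11], that a local displacement in 2D can be spread out at an inverse logarithmic cost. For each impurity choose a center $x_j$ uniformly in the unit cell containing $y_j$. Let $w_j$ be the displacement from a fixed minimum of $V$ in that cell to $y_j$. The $x_j$ are again Poisson points, and the $w_j$ are independent marks.

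Put $L=\nu^{-1/3}$. All but a fraction $O(\nu^{1/3})$ of the centers are isolated, in the sense of having no other center within $3L$. Around each isolated center, take the linear stream function of the uniform field $w_j$, vanishing at $x_j$, and multiply it by a radial cutoff. The cutoff equals 1 on a large fixed disk and vanishes beyond $L$, and its $i$th derivative at radius $r$ is at most $C/(r^i\ln L)$ for $i=1,2,3$.

The resulting field $b$ has a translation-invariant law and $\kappa\le C/\ln L$. Both $\mathbb E\langle|\nabla b|^2\rangle$ and $\mathbb E[\nabla b]^2$ are at most $C\nu/\ln L$. Its flow translates the crystal rigidly near each isolated impurity, bringing the energy of that impurity to $-V_0$. Each of the other impurities contributes a bounded energy. Equation (5) now gives Eq. (14).

The gain $V_0$ is of first order in $\phi$, whereas the gain of a linearly responding liquid and the scattering rate are both of second order. Dilute weak impurities with $V_0>0$ therefore also favor the solid. The slope of $r_0-r_s^c$ against $1/\tau$ is then at least of the order of the inverse impurity strength, which takes the place of the logarithm.

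To summarize, we have proved from the many-body Hamiltonian that a 2D quantum crystal gains at least $A_\infty\varepsilon^2\ln(1/\varepsilon)$ in weak Gaussian disorder. Given a clean crystal and a liquid with finite response, the critical $r_s$ must fall below its clean value with infinite slope. Within Landau theory, including dislocations and coexistence, the shift is exactly $(A/\gamma)\varepsilon^2\ln(1/\varepsilon)$ to leading order, and the width of the crossover is parametrically smaller. The matching bound for the microscopic Hamiltonian, and the identification of this boundary with the MIT, remain open.

---

[1] B. Tanatar and D. M. Ceperley, Phys. Rev. B **39**, 5005 (1989).

[2] N. D. Drummond and R. J. Needs, Phys. Rev. Lett. **102**, 126402 (2009).

[3] C. Smith, Y. Chen, R. Levy, Y. Yang, M. A. Morales, and S. Zhang, Phys. Rev. Lett. **133**, 266504 (2024).

[4] C. B. Muratov and T. M. Simon, arXiv:2612.00414.

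[5] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970); Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[6] S. T. Chui and B. Tanatar, Phys. Rev. Lett. **74**, 458 (1995).

[7] J. Yoon, C. C. Li, D. Shahar, D. C. Tsui, and M. Shayegan, Phys. Rev. Lett. **82**, 1744 (1999).

[8] Z. Xiang et al., arXiv:2402.05456; Z. Ge et al., arXiv:2510.12009.

[9] S. Das Sarma and H. Pan, arXiv:2610.06371; S. Das Sarma, arXiv:2611.01899.

[10] S. Joy and B. Skinner, arXiv:2502.11235, Eqs. (5) and (6) and Appendix A.

[11] I. M. Ruzin, S. Marianer, and B. I. Shklovskii, Phys. Rev. B **46**, 3999 (1992); M. M. Fogler and D. A. Huse, Phys. Rev. B **62**, 7553 (2000). For the corresponding short-range energy of the random-field XY model, see D. A. Garanin, E. M. Chudnovsky, and T. Proctor, arXiv:1311.7211.

[12] S. Conti and G. Vignale, Phys. Rev. B **60**, 7966 (1999).

[13] L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).

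[14] R. Jamei, S. Kivelson, and B. Spivak, Phys. Rev. Lett. **94**, 056805 (2005); S. Joy and B. Skinner, Phys. Rev. B **108**, L241110 (2023).

[15] S. Serfaty, Duke Math. J. **169**, 2887 (2020).

[16] L. Ambrosio, F. Stra, and D. Trevisan, Probab. Theory Relat. Fields **173**, 433 (2019).

[17] For amplitude descriptions of crystals with defects, see N. Goldenfeld, B. P. Athreya, and J. A. Dantzig, Phys. Rev. E **72**, 020601 (2005).
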